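# Rigidity of the saddle flip graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saddle flip graph $\mathcal F(S,q)$ of a half-translation surface has a vertex for each triangulation by saddle connections and an edge for each flip. We prove that if no parallelogram on $(S,q)$ is a cell of two cylinders, then every isomorphism from $\mathcal F(S,q)$ to the flip graph of any half-translation surface is induced by an affine diffeomorphism. The hypothesis holds almost everywhere in all but two strata. It cannot be dropped: in every positive genus, we construct surfaces whose flip graphs have non-affine automorphisms.

## 1 Introduction

The triangulations of a surface with marked points are the vertices of its *flip graph*, in which edges correspond to exchanging the diagonals of a quadrilateral. Korkmaz and Papadopoulos [KP12] showed that, apart from a few small surfaces, every automorphism of this graph comes from a homeomorphism. This strengthens the rigidity theorem of Irmak and McCarthy [IM10] for the arc complex, since the flip graph only records which maximal simplices of that complex are adjacent.

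Now let $(S,q)$ be a half-translation surface. Disarlo, Randecker, and Tang [DRT22] proved the analogue of the Irmak–McCarthy theorem in this setting: the complex $\mathcal A(S,q)$ of pairwise disjoint saddle connections determines $(S,q)$ up to affine equivalence. Here we treat the analogue of the Korkmaz–Papadopoulos theorem. The *saddle flip graph* $\mathcal F(S,q)$ has the triangulations by saddle connections as vertices and the flips as edges. Unlike $\mathcal A(S,q)$, it has bounded degree. Moreover, an edge of a triangulation can only be flipped when the surrounding quadrilateral is strictly convex, and the other edges leave no trace at the corresponding vertex.

A *cell* of a cylinder is a trapezoid in that cylinder whose two bases are saddle connections on opposite boundary circles. A *double cell* is a parallelogram that is a cell of two different cylinders.

**Theorem 1 (Rigidity of the saddle flip graph).** *Suppose that $(S,q)$ has no double cell, and let $(S',q')$ be any half-translation surface. Then every graph isomorphism $\Phi\colon\mathcal F(S,q)\to\mathcal F(S',q')$ is induced by a unique affine diffeomorphism $(S,q)\to(S',q')$.*

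For such a surface, the flip graph therefore determines the affine equivalence class, and its automorphism group is $\operatorname{Aff}(S,q)$. The hypothesis is typically satisfied.

**Theorem 2 (Double cells are rare).** *In every stratum of half-translation surfaces, other than those of the once-marked torus and the pillowcase, the surfaces with a double cell form a meagre set of measure zero.*

In contrast with the topological setting, and with $\mathcal A(S,q)$, there are exceptions of arbitrarily large complexity.

**Theorem 3 (Exotic automorphisms).** *For every $g\ge1$, there are translation surfaces of genus $g$ whose flip graphs have automorphisms that are not induced by affine diffeomorphisms.*

We do not decide which surfaces with double cells are rigid, nor whether two of them can have isomorphic flip graphs without being affine equivalent.

**Overview of the paper.** We adopt the method of [DRT22], which is to recognise Euclidean objects by tests that refer only to an unlabelled complex. Our task is to recognise when two flips remove the same saddle connection. After recalling background in Section 2, we proceed as follows.

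1. **Wall Test (Proposition 3.5).** Cycles of length $4$ and $5$ sort the flips into *walls*. The flips of one saddle connection may fall into several walls, separated by the slopes of the cylinders that it crosses.
2. **Cell Test (Proposition 4.2).** The graph detects which quadrilaterals are cells.
3. **Cylinder Test (Proposition 5.2).** Without double cells, it detects which cells belong to the same cylinder.
4. **Gap Test (Proposition 6.1).** Within each cylinder, it detects which walls belong to the same saddle connection.

In Section 7, these tests produce an isomorphism of saddle connection complexes, to which the main theorem of [DRT22] applies. Section 8 contains the proofs of Theorems 2 and 3.

**Relations to other work.** The closest results are those of [DRT22] and of Pan [Pan22], who independently proved rigidity of the saddle connection graph for translation surfaces. Both start from the full disjointness relation. In [DRT22], the flip graph serves as a tool, through Tahar's connectivity theorem [Tah19]. To our knowledge, its rigidity has not been studied before.

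Following an arc around short cycles is a familiar device for topological flip graphs; see [KP12, AKP15]. Our walls are also related to the hyperplanes in [BDT19], and to Eppstein's work [Epp10] on planar point sets without empty pentagons. Lemma 3.2(ii) is a version of the flowing arguments of [DRT22]. The proof of Theorem 2 uses the cylinder deformations studied by Wright [Wri15], and the persistence of parallel saddle connections on generic surfaces, as in Masur and Zorich [MZ08].

## 2 Half-translation surfaces and flips

In this section, we fix notation and describe the short cycles of the flip graph.

### 2.1 Background

Our surfaces are closed, connected, and oriented. The finite, non-empty singular set $\mathcal Z$ may include points of angle $\pi$ or $2\pi$. Affine diffeomorphisms respect the singular sets and may reverse orientation. Each saddle connection has a slope in $\mathbb{RP}^1$. A *triangulation* is a maximal set of pairwise non-crossing saddle connections.

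A *convex polygon* is a locally isometric map from a strictly convex Euclidean polygon to $(S,q)$ that meets $\mathcal Z$ exactly at its corners. All triangles and quadrilaterals below are convex polygons in this sense. For a set $\sigma$ of non-crossing saddle connections, let $\mathcal F_\sigma\subseteq\mathcal F(S,q)$ be the subgraph induced by the triangulations containing $\sigma$.

**Theorem 2.1 (Known results).**

(a) [Tah19; DRT22, Theorem 4] *Each graph $\mathcal F_\sigma$ is connected.*

(b) [DRT22, Lemma 3.7] *A convex polygon has embedded interior.*

(c) [DRT22, Lemma 4.6] *If $\sigma$ is a triangulation minus two saddle connections, then $\mathcal F_\sigma$ is a finite or bi-infinite path, with two exceptions. It is a $4$-cycle if the non-triangular regions of $\sigma$ are two convex quadrilaterals. It is a $5$-cycle if the non-triangular region is a convex pentagon.*

(d) [DRT22, Theorem 1] *If neither surface is a once-marked torus, then every isomorphism $\mathcal A(S,q)\to\mathcal A(S',q')$ is induced by a unique affine diffeomorphism.*

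By (b), any triangulation of a convex polygon extends to a triangulation of $(S,q)$.

### 2.2 Short cycles

A *move* is an oriented edge of $\mathcal F(S,q)$. It removes one diagonal of a quadrilateral and inserts the other. A *flip* is a pair $(Q,d)$ consisting of a quadrilateral and the diagonal to be removed. Two moves at a vertex *commute* if they lie on a common $4$-cycle.

**Lemma 2.2 (Squares and pentagons).** *Every cycle of length at most $5$ is one of the cycles in Theorem 2.1(c). Two distinct moves at a vertex commute if and only if their quadrilaterals share no triangle. Two moves perform the same flip if and only if they are joined by a sequence of moves in which consecutive terms are equally oriented opposite sides of a $4$-cycle.*

*Proof.* Let $T$ lie on such a cycle, and suppose that $r$ of its saddle connections are absent somewhere along it. Each is removed by one move and inserted by another. No move both removes and inserts members of $T$, because these do not cross. Thus $2r\le5$, and Theorem 2.1(c) gives the first two statements.

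Equally oriented opposite sides of a $4$-cycle perform the same flip. Conversely, $\mathcal F_{\partial Q\cup\{d\}}$ is connected, and each of its moves commutes with the move removing $d$. ∎

An isomorphism of flip graphs therefore acts on flips and on quadrilaterals. We say that two quadrilaterals *meet* if they are flipped by non-commuting moves at some vertex. In this case they share a triangle.

### 2.3 Cylinders

A *cylinder* $C$ is a maximal open Euclidean cylinder disjoint from $\mathcal Z$. It has *type* $(m,k)$ if its boundary circles consist of $m$ and $k$ saddle connections, counted with multiplicity. We call these its *boundary segments*. The saddle connections with interior in $C$ are its *transverse arcs*.

When working with $C$, we apply a linear map so that its universal cover is $\mathbb R\times(0,1)$. Let $x_i$ and $y_j$, for $i,j\in\mathbb Z$, be the increasing sequences of singular points on the top and bottom lines, identified with their horizontal coordinates. Then $x_{i+m}=x_i+L$ and $y_{j+k}=y_j+L$, where $L$ is the circumference. We record a non-horizontal slope by its horizontal displacement $\tau\in\mathbb R$ across the strip.

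Write $a_{i,j}$ for the transverse arc from $y_j$ to $x_i$, so that $\tau(a_{i,j})=x_i-y_j$. The cell $c_{i,j}$ has *bases* $[x_i,x_{i+1}]$ and $[y_j,y_{j+1}]$, and *legs* $a_{i,j}$ and $a_{i+1,j+1}$. Its *forward* flip replaces $a_{i,j+1}$ by $a_{i+1,j}$, and its *backward* flip does the reverse. A quadrilateral whose diagonals are both transverse arcs of $C$ is a cell of $C$.

## 3 Windows and walls

We now determine how far a saddle connection can be followed using only squares and pentagons.

### 3.1 Windows

**Definition 3.1 (Window, gap, sector).** Let $a$ be a saddle connection. The *window* over $a$ of a triangle with side $a$ is the open arc of slopes of the segments joining the opposite corner to interior points of $a$. A *gap* of $a$ is the slope of a cylinder having $a$ as a transverse arc. A *sector* of $a$ is a component of the complement in $\mathbb{RP}^1$ of the gaps and the slope of $a$.

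**Lemma 3.2 (Properties of windows).**

(i) *Two triangles on opposite sides of $a$ form a convex quadrilateral if and only if their windows intersect. The slope of the other diagonal then lies in both windows.*

(ii) *Fix a side of $a$ and a slope $\theta$ different from that of $a$. Then $\theta$ lies in the window of some triangle on that side if and only if $\theta$ is not a gap.*

(iii) *The gaps form a closed discrete subset of $\mathbb{RP}^1\setminus\{\operatorname{slope}(a)\}$.*

*Proof.* The two inequalities expressing that the windows intersect say that the angles at the two ends of $a$ are less than $\pi$. This gives (i).

For (ii), flow the interior of $a$ with slope $\theta$ towards the chosen side. If some trajectory hits a singularity, then a singularity hit at the earliest time spans the required triangle. Otherwise, by Poincaré recurrence, some trajectory crosses $a$ again in its initial direction. The translated segment is then parallel to $a$, has the same length, and contains no singularity, so it equals $a$. Hence $a$ is a transverse arc of a cylinder of slope $\theta$. Conversely, no trajectory in such a cylinder hits a singularity.

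By (ii), the gaps form a closed set. If $a=a_{i,j}$ in a cylinder $C$, then the triangles with third corners $x_{i+1}$ and $y_{j+1}$ have windows $(x_{i+1}-y_j,\infty)$ and $(-\infty,x_i-y_{j+1})$. So the slope of $C$ is an isolated gap. ∎

For a transverse arc $a$ of $C$, denote the two sectors adjacent to the slope of $C$ by $J^+(a)$ and $J^-(a)$. In the coordinate $\tau$, they are half-lines satisfying
$$(\tau(a)+L,\infty)\subseteq J^+(a)\subseteq(\tau(a),\infty),\qquad (-\infty,\tau(a)-L)\subseteq J^-(a)\subseteq(-\infty,\tau(a)).\tag{1}$$

**Lemma 3.3 (Crossing slopes).** *The slope of a saddle connection crossing $a$ lies in a sector of $a$. If two saddle connections cross $a$ but not each other, then their slopes lie in the same sector.*

*Proof.* A saddle connection parallel to a cylinder does not enter it, so its slope cannot be a gap of an arc that it crosses. Suppose the slopes of $e$ and $e'$ are separated by the gap coming from $C$. Then, say, $\tau(e')<\tau(a)<\tau(e)$. Lifts of $e$ and $e'$ crossing the same lift of $a$ have their endpoints in opposite orders on the two lines of the strip. Hence they cross. ∎

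### 3.2 Walls

By Lemma 3.2, the windows of the two triangles of a flip $(Q,a)$ lie in one sector of $a$. We call it the *sector of the flip*.

**Definition 3.4 (Wall).** Consider the smallest equivalence relation on moves that identifies moves performing the same flip, and identifies $T_0\to T_1$ with $T_4\to T_3$ for each $5$-cycle $T_0,\dots,T_4$. Its classes are called *walls*.

Isomorphisms of flip graphs send walls to walls.

**Proposition 3.5 (Wall Test).** *The walls correspond bijectively to the pairs $(a,J)$, where $a$ is a saddle connection and $J$ is a sector of $a$. The wall $(a,J)$ consists of the moves that remove $a$ and have sector $J$.*

*Proof.* The two moves identified in a $5$-cycle remove the same diagonal of a pentagon, and their quadrilaterals share a triangle. So $a$ and $J$ are constant on walls.

Conversely, fix $a$, with endpoints $p,p'$, and a slope $\theta$ in one of its sectors. We name triangles over $a$ by their third corners. Call a triangle *admissible* if its window contains $\theta$. Admissible triangles exist on both sides of $a$, and any two on opposite sides form a flip. We claim that all these flips lie in one wall.

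It suffices to fix an admissible $u$ on one side and compare $(u,w)$ with $(u,w')$. Develop the triangles into the plane. Their third corners lie in the open strip of slope $\theta$ spanned by $a$. Neither $w$ nor $w'$ lies in the other's closed triangle. We may therefore assume that $p,w,w',p'$ are in strictly convex position in this order, with $pw'$ and $p'w$ crossing at a point $o$.

Extend the developing map into the triangle $oww'$ by segments parallel to $ww'$, starting at $o$. If no singularity other than $w,w'$ is met, then $u,p,w,w',p'$ is a convex pentagon, and the two flips lie in one wall.

Otherwise, let $z$ be a first singularity met. The triangle $pp'z$ is admissible. Its angle at $p$ is strictly between those of $w$ and $w'$, and its height is at most the larger of their heights. Only finitely many admissible triangles have height below a given bound, because only finitely many saddle connections have length below a given bound. Induction on the number of such intermediate triangles proves the claim.

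The wall so associated with $\theta$ is locally constant in $\theta$, since windows are open. It is thus constant on each sector. Every flip is obtained from some $\theta$. ∎

### 3.3 Halfspaces

For a wall $K=(a,J)$, let $H(K)$ be the set of triangulations containing a saddle connection that crosses $a$ with slope in $J$.

**Lemma 3.6 (Halfspaces).**

(i) *Every isomorphism $\Phi$ of flip graphs satisfies $\Phi(H(K))=H(\Phi(K))$.*

(ii) *If $H(a,J)\subseteq H(a',J')$, then $J\subseteq\overline{J'}$.*

(iii) *If $a,a'$ are transverse arcs of one cylinder and $\tau(a')\ge\tau(a)+L$, then*
$$H(a',J^+(a'))\subseteq H(a,J^+(a))\quad\text{and}\quad H(a,J^-(a))\subseteq H(a',J^-(a')).$$

*Proof.* (i) Every move in $K$ enters $H(K)$. Conversely, suppose that $T\to T'$ enters $H(K)$. The inserted diagonal crosses $a$ with slope in $J$. By Lemma 3.3, no member of $T\cap T'$ crosses $a$, as otherwise $T\in H(K)$. So $a$ is the removed diagonal, and the move lies in $K$. Thus $K$ is exactly the set of moves entering $H(K)$. Since the graph is connected, this determines $H(K)$.

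(ii) Suppose that an open arc $U\subseteq J$ misses $J'$. Choose a triangle over $a$ whose window meets $U$. The directions of saddle connections leaving its third corner are dense, because an unbounded Euclidean sector free of singularities would contain points arbitrarily far from $\mathcal Z$. Hence some saddle connection $e$ crosses $a$ with slope in $U$.

If $e$ does not cross $a'$, take a triangulation containing both. If it does, take any triangulation containing $e$ and apply Lemma 3.3. In both cases, we obtain a member of $H(a,J)\setminus H(a',J')$.

(iii) A saddle connection crossing $a'$ with slope in $J^+(a')$ traverses the strip with displacement greater than $\tau(a)+L$. It therefore crosses a lift of $a$, and its slope lies in $J^+(a)$ by (1). The second inclusion is symmetric. ∎

## 4 Detecting cells

We recognise cells by the ways in which they can be enlarged to pentagons. An *extension* of a quadrilateral $Q$ across a side $s$ is a triangle on the outer side of $s$ whose union with $Q$ is a convex pentagon.

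Two triangles inside $Q$ have $s$ as a side, one for each diagonal. We call their windows over $s$ the *inner windows*. By Lemma 3.2(i), an outer triangle is an extension if and only if its window meets both inner windows. In that case, both inner windows lie in one sector $J$ of $s$. We call $(s,J)$ an *extension wall* of $Q$. It does not depend on the choice of extension across $s$.

**Lemma 4.1 (Existence of extensions).**

(i) *A cell has no extension across a leg. In particular, a double cell has no extensions.*

(ii) *A cell that is not double has an extension across each base that is at least as long as the other base.*

(iii) *A quadrilateral that is not a cell has extensions across two adjacent sides.*

*Proof.* The inner windows over a leg lie on opposite sides of a gap. This gives (i).

Now let $s$ be any side of a quadrilateral $Q$. If the interior angles at the ends of $s$ have sum less than $\pi$, then the inner windows overlap, and Lemma 3.2(ii) supplies an extension. If the sum equals $\pi$, then the sides adjacent to $s$ have a common slope $\theta$, at which the inner windows abut. If $\theta$ is not a gap of $s$, an outer window containing $\theta$ gives an extension. If $\theta$ is a gap, then $Q$ is a cell with leg $s$.

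This proves (ii). For (iii), note that in each pair of opposite sides, at least one side has angle sum at most $\pi$. ∎

**Proposition 4.2 (Cell Test).** *An isomorphism $\Phi$ of saddle flip graphs sends cells to cells and double cells to double cells. For each quadrilateral $Q$, it sends the extension walls of $Q$ to those of $\Phi(Q)$.*

*Proof.* Fix a flip of $Q$. Each extension across a side $s$ gives a $5$-cycle through some move $\mu$ performing this flip, and every such $5$-cycle arises in this way. The other edge of the cycle at the initial vertex of $\mu$ is a move removing $s$. Its flip determines the extension, and its wall is the extension wall. Thus $\Phi$ acts on extensions and preserves their walls.

Call two extensions *opposite* if they are given by $5$-cycles through a common move $\mu$ such that, at each end of $\mu$, the two other edges commute. This property is preserved by $\Phi$.

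Extensions across opposite sides of $Q$ are opposite. Indeed, together with $Q$ they form a convex hexagon, which is embedded by Theorem 2.1(b). Extensions across adjacent sides are not opposite, because these sides lie in a common triangle at one end of $\mu$. Their walls are also different, because the sides have different slopes.

By Lemma 4.1, a quadrilateral is therefore a cell if and only if any two of its extensions are opposite or have the same wall. It is a double cell if and only if it has no extension. ∎

## 5 Cylinders and their cells

In Sections 5 to 7, we assume that $(S,q)$ has no double cell, and we fix an isomorphism $\Phi\colon\mathcal F(S,q)\to\mathcal F(S',q')$. By Proposition 4.2, $(S',q')$ has no double cell either. So every cell on either surface belongs to exactly one cylinder.

We will use the following observation. No saddle connection occurs on both boundary circles of one cylinder. Otherwise, the cell having it as both bases would close up to a second cylinder.

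**Lemma 5.1 (Longest boundary segments).** *Let $t$ be a longest boundary segment of a cylinder. Then $t$ has no gaps, and its unique wall is an extension wall of every cell of that cylinder with base $t$.*

*Proof.* Say $t=[x_0,x_1]$. By Lemma 4.1(ii), each cell $c_{0,j}$ has an extension across $t$. So the windows $(x_0-y_j,x_1-y_j)$, for $j\in\mathbb Z$, all lie in one sector. They are unbounded in both directions, so this sector contains every non-horizontal slope. ∎

**Proposition 5.2 (Cylinder Test).** *For each cylinder $C$ on $(S,q)$, there is a cylinder $C'$ on $(S',q')$ such that $\Phi$ maps the cells of $C$ bijectively to the cells of $C'$.*

*Proof.* Let $C$ have type $(m,k)$. The cells $c_{i,j}$ and $c_{i,j+1}$ meet if $k\ge2$ or $m=k=1$. Likewise, $c_{i,j}$ and $c_{i+1,j}$ meet if $m\ge2$ or $m=k=1$. It follows that any two cells of $C$ are joined by a chain of meeting cells.

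We may assume that $t=[x_0,x_1]$ is a longest boundary segment, so that $k=1$ implies $m=1$. Write $c_j=c_{0,j}$. These cells have a common extension wall, and hence so do the cells $\Phi(c_j)$. By Lemma 4.1(i), the saddle connection of that wall is a base of each $\Phi(c_j)$. The cylinders of these cells are therefore parallel. Since $\Phi(c_j)$ meets $\Phi(c_{j+1})$, they are all the same cylinder $C'$. Let $\theta'$ be its slope.

Now let $c$ be any cell of $C$, and let $K$ be the wall of one of its flips. By Lemma 3.6(iii), there are walls $K_1,K_2$ of flips of suitable cells $c_{j_1},c_{j_2}$ with
$$H(K_2)\subseteq H(K)\subseteq H(K_1).$$
Let $J_2,J,J_1$ be the sectors of the three image walls. Lemma 3.6(i) and (ii) give $J_2\subseteq\overline J$ and $J\subseteq\overline{J_1}$. Both $J_1$ and $J_2$ are half-lines ending at $\theta'$. Thus $\theta'$ is an endpoint of $J$.

We conclude that each diagonal of $\Phi(c)$ either has slope $\theta'$ or has $\theta'$ as a gap. The two diagonals cross, so neither has slope $\theta'$, by Lemma 3.3. Hence they are transverse arcs of one cylinder of slope $\theta'$, and $\Phi(c)$ is a cell of that cylinder. Following a chain of meeting cells from $c$ to $c_0$ shows that the cylinder is $C'$.

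The same argument for $\Phi^{-1}$ gives bijectivity. ∎

Given a triangulation $T\supseteq\partial C$, let $\mathcal F_C$ be the subgraph of triangulations agreeing with $T$ outside $C$. It consists of everything reachable from $T$ by flipping cells of $C$, and every cell of $C$ is flipped somewhere in it.

Along $\Phi(\mathcal F_C)$, every cell of $C'$ is flipped and no boundary segment of $C'$ is removed or inserted. Therefore
$$\partial C'\subseteq\Phi(T),\qquad\text{and }\Phi\text{ restricts to an isomorphism }\mathcal F_C\to\mathcal F_{C'},\tag{2}$$
where $\mathcal F_{C'}$ is based at $\Phi(T)$.

## 6 Matching walls across a gap

The goal of this section is to show that the two walls on either side of a gap remain together under $\Phi$.

**Proposition 6.1 (Gap Test).** *Let $a$ be a transverse arc of a cylinder $C$. Then the images of the walls $(a,J^+(a))$ and $(a,J^-(a))$ are walls of the same saddle connection.*

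If $a=a_{i,j}$, these two walls contain the forward flip of $c_{i,j-1}$ and the backward flip of $c_{i-1,j}$, respectively. Let $C$ have type $(m,k)$, and let $C'$, of type $(m',k')$, be given by Proposition 5.2.

The graph $\mathcal F_C$ contains a $4$-cycle if $m,k\ge2$, and is a bi-infinite path otherwise. By (2), the same alternative holds for $C'$. We divide the proof into three cases.

### 6.1 Cylinders with a single segment on one boundary circle

Assume that $k=k'=1$, after rotating if necessary. The successive forward moves of the path $\mathcal F_C$ flip the cells $c_{n,0}$. The $n$-th move removes $a_{n-m,0}$ and inserts $a_{n+1,0}$. Thus, in either direction along the path, an inserted arc is removed exactly $m+1$ moves later. It suffices to prove that $m=m'$.

Let $b=[y_0,y_1]$ be the bottom segment of $C$, and let $W$ be its unique wall.

**Lemma 6.2 (Counting top segments).** *Consider the paths that start at a triangulation containing $\partial C$, whose first move lies in $W$, and whose remaining moves lie in walls of flips of cells of $C$. Their maximal length is $m+1$.*

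*Proof.* The initial triangulation contains $m+1$ transverse arcs of $C$. The first move replaces $b$ by a saddle connection $e$ crossing $b$. Each later move removes a transverse arc, so $e$ and all top segments remain present.

None of these later moves inserts a transverse arc. Its quadrilateral would otherwise be a cell of $C$, and so would have $b$ as a side, although $e$ crosses $b$. Moreover, at least one transverse arc is always present. Indeed, $C$ has angle $\pi$ at $y_0$, so some edge enters $C$ there, and this edge cannot cross a top segment. Hence there are at most $m$ later moves.

For the lower bound, recall that $b$ has no gaps. Choose a triangle below $b$, with third corner $w$, whose window contains the slope of $a_{0,0}$. For $0\le n<m$, the polygon $w,y_0,x_n,x_{n+1},y_1$ is a convex pentagon. By Theorem 2.1(b), the chosen triangle has interior disjoint from each $c_{n,0}$. These $m$ cells cover $C$, so the triangle lies outside $C$.

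Start with a triangulation containing this triangle, $\partial C$, and the arcs $y_0x_0,\,y_1x_0,\dots,y_1x_{m-1}$. Flip $b$ to $wx_0$. Then, for $n=0,\dots,m-1$, flip $y_1x_n$ to $wx_{n+1}$. The latter flip has the same diagonal as the forward flip of $c_{n,0}$, and shares the triangle $y_1x_nx_{n+1}$ with it. So the two lie in the same wall. This path has length $m+1$. ∎

The wall $\Phi(W)$ is an extension wall of every cell of $C'$, so its saddle connection $b'$ is a base of every such cell. We claim that $b'$ forms an entire boundary circle of $C'$ as a single segment.

If not, then $m'=2$ and both top segments equal $b'$. In the coordinates of $C'$, the two inner windows over the top of a cell are then at distance $L/2$ from each other. Beyond the top lies $C'$ itself, so every outer triangle has height at least $1$, and its window has length at most $L/2$. It cannot meet both inner windows. This contradicts the existence of an extension.

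Lemma 6.2 therefore applies to $C'$ and $\Phi(W)$. By (2) and Proposition 5.2, $\Phi$ matches the paths considered on the two surfaces. Hence $m=m'$.

### 6.2 Cylinders with $m,k\ge2$, other than type $(2,2)$

Suppose first only that $m,k\ge2$, and let $a=a_{i,j}$. The cells $c=c_{i,j}$ and $\tilde c=c_{i-1,j-1}$ have disjoint interiors and the common leg $a$. Choose a vertex of $\mathcal F_C$ at which both can be flipped forward. These two moves span a $4$-cycle.

At this vertex, the backward flip of $c_{i-1,j}$ is available; call this move $\mu^-$. At the opposite vertex of the $4$-cycle, the forward flip of $c_{i,j-1}$ is available; call this move $\mu^+$. Both remove $a$, and $\mu^\pm$ lies in the wall $(a,J^\pm(a))$. Neither commutes with either edge of the $4$-cycle at its initial vertex. Consequently, each of $\Phi(\mu^-)$ and $\Phi(\mu^+)$ removes a common leg of $\Phi(c)$ and $\Phi(\tilde c)$.

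Two cells with disjoint interiors have two common legs only if they fill a cylinder of type $(2,2)$. So if $C'$ is not of this type, the two image moves remove the same arc, as required.

Type $(2,2)$ is characterised by the existence of a vertex of a $4$-cycle in $\mathcal F_C$ with two further moves, each failing to commute with both edges of the cycle there. Thus $C$ has type $(2,2)$ if and only if $C'$ does.

### 6.3 Cylinders of type $(2,2)$

The cells now come in pairs $\{c_{i,j},c_{i+1,j+1}\}$, which we call *levels*. Levels are the pairs of cells spanning $4$-cycles, so $\Phi$ preserves them. The two cells of a level have the same two legs. In each of the two neighbouring levels, one cell can be flipped to remove the first leg and the other to remove the second.

A *line* is the set of cells having a given one of the four boundary segments as a base. Each line contains exactly one cell of each level. In the line of $[x_0,x_1]$, the two neighbours $c_{0,j-1}$ and $c_{0,j+1}$ of $c_{0,j}$ remove its two *different* legs, $a_{0,j}$ and $a_{1,j+1}$. The other lines behave in the same way.

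It follows that moves $\mu^-,\mu^+$ placed as in Section 6.2 remove the same leg if and only if exactly one of their two cells lies in a given line. It is therefore enough to prove the following.

**Lemma 6.3 (Lines).** *The isomorphism $\Phi$ sends some line of $C$ onto a line of $C'$.*

*Proof.* We first find a longest boundary segment $t$ whose saddle connection occurs only once in $\partial C$. If a longest segment occurs twice, then it forms both segments of one boundary circle, and all four segments have length $L/2$. The two segments of the other circle cannot also be identified, since the two cells of a level would then form a second cylinder. Take $t$ to be one of these.

Let $W$ be the wall of $t$. By Lemma 5.1, the cells of $C$ with extension wall $W$ are exactly those in the line of $t$. Their images form the set $X$ of cells of $C'$ with extension wall $\Phi(W)$. In particular, $X$ contains exactly one cell of each level.

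Let $t'$ be the saddle connection of $\Phi(W)$. If $t'$ occurs once in $\partial C'$, then $X$ is contained in its line, and hence equals it.

Otherwise, we may assume that $t'$ forms both top segments of $C'$. In the coordinates of $C'$, let $[y_0,y_1]$ be a shortest bottom segment. Its length is at most $L/2$, so every cell in its line has an extension across $t'$.

We check that $t'$ has no gaps. The windows $(x_i-y_0,x_{i+1}-y_0)$ cover all non-horizontal slopes except the values $x_i-y_0$. If $y_1-y_0<L/2$, such a value lies in the window $(x_i-y_1,x_{i+1}-y_1)$. If $y_1-y_0=L/2$, it is the slope of the legs of the parallelogram $c_{i,0}$, and is not a gap because this cell is not double.

Thus $\Phi(W)$ is the only wall of $t'$, and $X$ contains the line of $[y_0,y_1]$. Both sets have one cell in each level, so they are equal. ∎

This completes the proof of Proposition 6.1.

## 7 Rigidity

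We can now recover the saddle connection complex from the flip graph.

*Proof of Theorem 1.* Every saddle connection $a$ has at least one wall. By Lemma 3.2(iii), any two of its sectors are separated by finitely many gaps. Proposition 6.1 therefore shows that $\Phi$ sends all walls of $a$ to walls of a single saddle connection $\psi(a)$. The same holds for $\Phi^{-1}$, so $\psi$ is a bijection. By construction, a move removes $a$ if and only if its image removes $\psi(a)$.

The graph $\mathcal F_{\{a\}}$ is connected and contains a vertex at which $a$ can be flipped. The image of that vertex contains $\psi(a)$. No move within $\mathcal F_{\{a\}}$ removes $a$, so no move within its image removes $\psi(a)$. Hence $\Phi(\mathcal F_{\{a\}})\subseteq\mathcal F_{\{\psi(a)\}}$, and equality follows by symmetry. In other words, $\Phi(T)=\psi(T)$ for every triangulation $T$.

Every set of non-crossing saddle connections extends to a triangulation, so $\psi$ is an isomorphism $\mathcal A(S,q)\to\mathcal A(S',q')$. Neither surface is a once-marked torus, since that surface has double cells. By Theorem 2.1(d), a unique affine diffeomorphism induces $\psi$, and it also induces $\Phi$.

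Finally, any affine diffeomorphism inducing $\Phi$ respects the saddle connection removed by each move. It therefore induces $\psi$, which gives uniqueness. ∎

## 8 Generic and exceptional surfaces

It remains to show that the hypothesis of Theorem 1 usually holds, and that the conclusion can fail without it.

### 8.1 Double cells are rare

*Proof of Theorem 2.* In period coordinates, holonomies of saddle connections are linear functions with rational coefficients, defined up to sign. Parallelism of two saddle connections is thus one of countably many real quadratic equations. Each equation either holds identically or defines a nowhere dense null set. Outside a meagre null set, therefore, parallel saddle connections remain parallel on all nearby surfaces. Their holonomies then stay in a fixed ratio, since a real-valued holomorphic function is locally constant.

Suppose that such a surface has a double cell, belonging to a horizontal cylinder $C_h$ and a vertical cylinder $C_v$. Apply a small vertical shear of size $s$ to $C_v$, leaving its complement unchanged. A horizontal saddle connection $e$ acquires slope
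$$s\,\frac{\operatorname{length}(e\cap C_v)}{\operatorname{length}(e)}.$$
This equals $s$ for a horizontal side of the double cell. Hence it equals $s$ for every horizontal $e$, and so $\partial C_h\subseteq\overline{C_v}$.

Following vertical segments across $C_h$ gives $\overline{C_h}\subseteq\overline{C_v}$. By symmetry, the two closures agree. Their common frontier is contained both in horizontal and in vertical saddle connections, so it is finite. Thus $\overline{C_h}=S$.

The horizontal saddle connections and one transverse arc now cut $S$ into a polygon, so their holonomies determine the nearby surfaces. The horizontal ones stay in fixed ratios. The stratum consequently has complex dimension at most $2$.

A stratum of genus $g$ with $n\ge1$ singular points has dimension $2g+n-1$ for translation surfaces, and $2g+n-2$ otherwise. The only non-empty strata of dimension at most $2$ are those of the once-marked torus and the pillowcase. ∎

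### 8.2 Staircases

Take rectangles $R_1,\dots,R_n$, with $n\ge2$, and glue them by translations as follows.

- For odd $i<n$, let $R_i$ and $R_{i+1}$ have equal heights, and glue the right side of each to the left side of the other.
- For even $i<n$, let them have equal widths, and glue the top of each to the bottom of the other.
- Glue each remaining side to the opposite side of its own rectangle.

Declare all corners to be singular. The resulting *staircase* has genus $\lceil n/2\rceil$, and each $R_i$ is a double cell. Rotating every rectangle through $\pi$ about its centre defines an affine involution $\iota$, which preserves all slopes. We shall apply $\iota$ to only a part of each triangulation.

The horizontal and vertical saddle connections are exactly the sides of the rectangles. Every other saddle connection has positive or negative slope.

**Lemma 8.1 (Signs of rectangles).** *Let $T$ be a triangulation of a staircase, and let $R$ be one of the rectangles. Some member of $T$ meets the interior of $R$, and all such members have slopes of the same sign.*

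*Proof.* The rectangle cannot lie inside a triangle of $T$, which gives the first claim.

For the second, normalise $R$ to be $[0,1]^2$ in the strip of its horizontal cylinder. Suppose that members $e,e'$ of $T$ pass through its interior with positive and negative slope, respectively. Let them traverse the strip from $(u_0,0)$ to $(u_1,1)$ and from $(v_0,0)$ to $(v_1,1)$. Then $u_0<1$, $u_1>0$, $v_0>0$, and $v_1<1$.

As $e$ and $e'$ do not cross, either $u_1\le v_1$ or $v_0\le u_0$. In the first case, both cross the top of $R$; in the second, both cross its bottom. These sides have the vertical slope as a gap, which contradicts Lemma 3.3. ∎

*Proof of Theorem 3.* Let $U^+(T)$ and $U^-(T)$ be the unions of the rectangles to which $T$ assigns the positive and the negative sign. A side separating rectangles of opposite signs is not crossed by any member of $T$, so it belongs to $T$. The involution $\iota$ preserves each of $U^\pm(T)$.

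We may therefore define a triangulation $\Psi(T)$ that agrees with $\iota(T)$ on $U^+(T)$ and with $T$ on $U^-(T)$. It assigns the same signs as $T$, so $\Psi$ is an involution.

Suppose that $T$ and $T'$ differ by a flip in a quadrilateral $Q$. If they assign the same signs, then $Q$ lies in $U^+(T)$ or in $U^-(T)$. Their images then differ by a flip in $\iota(Q)$ or in $Q$, respectively.

If some rectangle $R$ changes sign, then no member of $T\cap T'$ meets its interior. Hence $Q=R$, and no other rectangle changes sign. Since $\iota$ preserves $R$ and each of its diagonals, $\Psi(T)$ and $\Psi(T')$ also differ by the flip in $R$. Thus $\Psi$ is an automorphism of the flip graph.

Let $T_+$ and $T_-$ consist of all sides of the rectangles together with all their positive, respectively negative, diagonals. Both are fixed by $\Psi$. Let $s$ be one of the two vertical sides between $R_1$ and $R_2$, so that $\iota(s)$ is the other.

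Flipping $s$ in $T_-$ inserts a saddle connection of negative slope, so $\Psi$ fixes the result. Flipping $s$ in $T_+$ inserts one of positive slope, so $\Psi$ sends the result to the triangulation obtained by flipping $\iota(s)$ in $T_+$. An affine diffeomorphism inducing $\Psi$ would have to send $s$ both to $s$ and to $\iota(s)$, which is impossible. ∎

## References

[AKP15] J. Aramayona, T. Koberda, and H. Parlier, *Injective maps between flip graphs*, Ann. Inst. Fourier **65** (2015), 2037–2055.

[BDT19] M. C. Bell, V. Disarlo, and R. Tang, *Cubical geometry in the polygonalisation complex*, Math. Proc. Cambridge Philos. Soc. **167** (2019), 1–22.

[DRT22] V. Disarlo, A. Randecker, and R. Tang, *Rigidity of the saddle connection complex*, J. Topol. **15** (2022); arXiv:1810.00961.

[Epp10] D. Eppstein, *Happy endings for flip graphs*, J. Comput. Geom. **1** (2010), 3–28.

[IM10] E. Irmak and J. D. McCarthy, *Injective simplicial maps of the arc complex*, Turkish J. Math. **34** (2010), 339–354.

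[KP12] M. Korkmaz and A. Papadopoulos, *On the ideal triangulation graph of a punctured surface*, Ann. Inst. Fourier **62** (2012), 1367–1382.

[MZ08] H. Masur and A. Zorich, *Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials*, Geom. Funct. Anal. **18** (2008), 919–987.

[Pan22] H. Pan, *Affine equivalence and saddle connection graphs of half-translation surfaces*, Int. Math. Res. Not. (2022), no. 4, 2861–2905.

[Tah19] G. Tahar, *Geometric triangulations and flips*, C. R. Math. Acad. Sci. Paris **357** (2019), 620–623.

[Wri15] A. Wright, *Cylinder deformations in orbit closures of translation surfaces*, Geom. Topol. **19** (2015), 413–438.
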